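\documentclass[12pt, hidelinks, leqno]{amsart}

\usepackage[top=3cm, bottom=3cm, left=2cm, right=2cm]{geometry}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ccal}{\mathcal{C}}
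\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\ot}{\otimes}
\newcommand{\id}{{\rm id}}
\newcommand{\Pol}{{\rm Pol}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Kac}{{\rm Kac}}
\newcommand{\cl}{{\rm cl}}

\begin{document}

\title{Traces on compact quantum groups of non-Kac type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a compact matrix quantum group which is not of Kac type
and whose reduced C*-algebra has exactly one tracial state. Thus the unique
trace property does not force a discrete quantum group to be unimodular,
which answers a question of Anderson-Sackaney. Using a twisted free wreath
product, we also construct a non-coamenable compact matrix quantum group whose
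maximal quantum subgroup of Kac type is a circle.
\end{abstract}

\maketitle

\section{Introduction}

\noindent The study of traces on reduced group C*-algebras goes back to
Powers \cite{Po75}, who proved that $C^*_r(\F_2)$ is simple and has a unique
tracial state. Breuillard, Kalantar, Kennedy and Ozawa \cite{BKKO17} showed
that a discrete group has the unique trace property exactly when it acts
faithfully on its Furstenberg boundary.

\medskip

\noindent For a compact quantum group $\GG$ in the sense of Woronowicz
\cite{Wo87b,Wo98}, the canonical trace is replaced by the Haar state. This
state is tracial only when $\GG$ is of Kac type, that is, when the discrete
dual $\widehat\GG$ is unimodular. In that case the characterization of
\cite{BKKO17} remains true, by the work of Kalantar, Kasprzak, Skalski and
Vergnioux \cite{KKSV22} and of Anderson-Sackaney and Khosravi \cite{ASK24}.

\medskip

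\noindent Outside the Kac case, the standard examples have either no trace
or infinitely many. The reduced C*-algebra of a non-Kac free unitary quantum
group is simple and has no trace \cite{Ba97}. The traces of a
Drinfeld--Jimbo deformation $G_q$ are the probability measures on the maximal
torus. In general, every trace comes from the largest closed quantum subgroup
of Kac type, the \emph{Kac part} $\GG_\Kac$ of So{\l}tan \cite{So05} and Tomatsu
\cite{To07}.

\medskip

\noindent Anderson-Sackaney \cite{AS22} studies traces for arbitrary discrete
quantum groups, and obtains criteria for their existence and uniqueness in
terms of $\GG_\Kac$ and of the Furstenberg boundary. He notes that no
non-unimodular example with a unique trace, or even with a unique idempotent
trace, is known, and leaves their existence open
\cite[Question~3.10]{AS22}. Such an example cannot be obtained from a
simplicity theorem: if $C_r(\GG)$ is simple and has a trace, this trace is
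faithful and $\GG$ is of Kac type.

\medskip

\noindent Our first result answers this question. Recall that a discrete
group is \emph{maximally almost periodic} if it admits an injective
homomorphism into a compact group. We write $\widehat\GG\subset\widehat\WW$
when $\Pol(\GG)$ is a Hopf $*$-subalgebra of $\Pol(\WW)$.

\begin{mainthm}\label{ThmA}
There exist compact matrix quantum groups, not of Kac type, whose reduced
C*-algebra has a unique trace. More precisely:
\begin{enumerate}[(1)]
\item Let $\GG$ be a compact quantum group whose Kac part is the dual of a
maximally almost periodic group. Then $C_r(\GG)$ has a trace if and only if
there is a compact quantum group $\WW$ such that
$\widehat\GG\subset\widehat\WW$ and $C_r(\WW)$ has a unique trace.
\item If $\GG=G_q$, with $G$ a simply connected compact semisimple Lie group
and $0<q<1$, then such a $\WW$ exists and can be chosen to be a compact matrix
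quantum group.
\item If $\GG=SU_q(2)$, one can moreover arrange that $C_r(\WW)$ has exactly
one closed two-sided ideal other than $\{0\}$ and $C_r(\WW)$.
\end{enumerate}
\end{mainthm}

\noindent By the remark above, the ideal lattice in (3) is as small as it
can be. A unique trace is automatically idempotent, so both forms of the
question are answered.

\medskip

\noindent The Kac part also plays a central role for coamenable quantum
groups, where it determines the Poisson boundary \cite{To07,NY16}. It follows
from \cite{AS22} and \cite[Theorem~3.12]{KKSV22} that $\GG$ is coamenable if
and only if $\GG_\Kac$ is coamenable and $C_r(\GG)$ has a trace. The second
condition is superfluous for the deformations $G_q$ and for the free unitary
and free orthogonal quantum groups, whose Kac parts are computed in
\cite{So05,DFS21}. One may ask whether it is always superfluous; we are not
aware of a statement of this question in print. Our second result shows that
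it is not, and that the Kac part can be classical however large the quantum
group is. We denote by $\HH_\cl$ the compact group of characters of $C(\HH)$.

\begin{mainthm}\label{ThmB}
For every compact quantum group $\HH$ there is a compact quantum group $\GG$
such that $\widehat\HH\subset\widehat\GG$, the algebra $C_r(\GG)$ has no
trace, and
$$\GG_\Kac\simeq\T\times\HH_\cl.$$
If $\HH$ is a compact matrix quantum group, so is $\GG$. In particular, there
is a non-coamenable compact matrix quantum group whose Kac part is the circle
$\T$.
\end{mainthm}

\noindent The circle cannot be replaced by a finite group: if $\GG$ is not of
Kac type, the Woronowicz characters $(f_{it})_{t\in\mathbb R}$ form a
non-trivial one-parameter subgroup of $\GG_\Kac$.

\medskip

\noindent For Theorem~\ref{ThmA} we take a smash product of $\Pol(\GG)$ with
a free product of Kac type. As a Hopf algebra, it is a cocycle deformation of
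a tensor product, of the kind introduced by Doi and Takeuchi \cite{DT94} and,
for tori, by Wang \cite{Wa96}. Powers' averaging takes care of the free
product, and the commutation relations then remove all but one of the traces
of $C_r(\GG)$. For $SU_q(2)$ these relations involve an irrational rotation.
Caspers and Skalski \cite{CS19} also combined $SU_q(2)$ with an irrational
rotation, in order to obtain a unique C*-completion.

\medskip

\noindent For Theorem~\ref{ThmB} we start from a twisted form of Bichon's free
wreath product $S_5^+\wr_*\Z_2$ \cite{Bi04}, which belongs to a family studied
by Banica \cite{Ba02}. It has a group-like element of order two that no trace
distinguishes from $1$. This rests on the monoidal equivalences of
\cite{BDRV06,DRVV10}, which do not preserve dimensions. An amalgamation with
a finite simple group, as in the classical constructions of groups with few
quotients, then spreads the collapse to the whole quantum group.

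\section{Preliminaries}

\noindent The symbol $\ot$ denotes the algebraic tensor product of
$*$-algebras and the minimal tensor product of C*-algebras. By a \emph{trace}
we always mean a tracial state. Ideals of C*-algebras are closed and
two-sided.

\subsection{Generalities on compact quantum groups}

We refer to \cite{Wo98,NT13}. A \emph{CQG algebra} is a Hopf $*$-algebra
spanned by the coefficients of its finite-dimensional unitary
corepresentations. By \cite{DK94}, these are exactly the algebras $\Pol(\GG)$
of compact quantum groups. Since tensor products of unitary corepresentations
are unitary, a Hopf $*$-algebra generated by CQG subalgebras is a CQG algebra.
The quantum group $\GG$ is a compact \emph{matrix} quantum group if and only if
$\Pol(\GG)$ is finitely generated.

\medskip

\noindent We write $C(\GG)$ and $C_r(\GG)$ for the universal and reduced
completions of $\Pol(\GG)$, and $h_\GG$ for the Haar state, which is faithful
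on $C_r(\GG)$. The quantum group is \emph{coamenable} if the counit
$\varepsilon$ extends to $C_r(\GG)$. The uniqueness of the GNS construction
gives the following.

\begin{lemma}\label{LemReduced}
Let $A$ be a unital C*-algebra with a faithful state $\varphi$, and let
$\pi:\Pol(\GG)\to A$ be a unital $*$-homomorphism such that
$\varphi\circ\pi=h_\GG$. Then $\pi$ extends to an embedding of $C_r(\GG)$
into $A$.
\end{lemma}

\noindent If $\widehat\HH\subset\widehat\GG$, then $h_\GG$ restricts to
$h_\HH$. Hence $C_r(\HH)\subset C_r(\GG)$, and $\HH$ is of Kac type whenever
$\GG$ is.

\subsection{Traces and the Kac part}

Put
$$I_\GG=\{a\in\Pol(\GG)\,:\,\tau(a^*a)=0\text{ for every trace }\tau
\text{ on }C(\GG)\}.$$
By \cite[Appendix]{So05}, this is a Hopf $*$-ideal and
$\Pol(\GG)/I_\GG=\Pol(\GG_\Kac)$ for a compact quantum group $\GG_\Kac$ of Kac
type. It is the largest closed quantum subgroup of Kac type; see also
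\cite{To07,AS22}. Every trace on $C(\GG)$ or on $C_r(\GG)$ vanishes on
$I_\GG$, by the Cauchy--Schwarz inequality.

\medskip

\noindent If $\pi_\tau$ is the GNS representation of a trace $\tau$, then
$\pi_\tau(a)=0$ if and only if $\tau(a^*a)=0$. In particular, if
$\pi_\tau(C(\GG))$ is commutative for every trace $\tau$, then $I_\GG$ is the
common kernel of the characters, so that $\GG_\Kac=\GG_\cl$.

\medskip

\noindent For $G$ a simply connected compact semisimple Lie group and $0<q<1$,
the compact matrix quantum group $G_q$ is coamenable and not of Kac type
\cite[Chapter~2]{NT13}. Its Kac part is the maximal torus
\cite[Section~4]{To07}.

\subsection{Free products and crossed products}\label{SectionProducts}

We use three standard constructions \cite{Wa95a,Wa95b,Ve04}.
\begin{enumerate}[(a)]
\item The tensor product and the free product of two CQG algebras are CQG
algebras. The Haar state of the free product is the free product of the Haar
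states.
\item If a group $\Psi$ acts on a CQG algebra $\Acal$ by Hopf
$*$-automorphisms, the algebraic crossed product $\Acal\rtimes\Psi$ is a CQG
algebra in which the elements of $\Psi$ are group-like.
\item Let $\Phi$ be a group of group-like unitaries of a CQG algebra $\Acal$,
and let $\Sigma$ be a group containing $\Phi$. Then the amalgamated free
product $\Acal*_{\C[\Phi]}\C[\Sigma]$ is a CQG algebra which contains $\Acal$
and $\C[\Sigma]$ as Hopf $*$-subalgebras.
\end{enumerate}
In (c), the two factors embed because $\C[\Phi]$ has a bimodule complement in
each of them, namely the span of the coefficients of the irreducible
corepresentations which do not belong to $\Phi$.

\medskip

\noindent The next lemma is the argument of Powers \cite{Po75}, in the setting
of free products \cite{Av82}. We include the proof because we need to know
which unitaries are used.

\begin{lemma}\label{LemPowers}
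Let $H$ be a compact group and define $\LL$ by $\Pol(\LL)=\Pol(H)*\C[\F_2]$.
For every $b\in C_r(\LL)$, the closed convex hull of
$\{tbt^{-1}\,:\,t\in\F_2\}$ contains $h_\LL(b)1$. Consequently, $C_r(\LL)$ is
simple, and every element of $C_r(\LL)$ commuting with $\F_2$ is a scalar.
\end{lemma}

\begin{proof}
Let $t$ be one of the two free generators $t_1,t_2$ of $\F_2$, and let
$\Acal$ be the $*$-algebra generated by $\Pol(H)$ and the other generator.
Call an element \emph{reduced} if it has the form
$$w=c_1t^{n_1}c_2\cdots t^{n_{l-1}}c_l,\qquad l\geq1,\quad
c_i\in\Acal\cap\ker h_\LL,\quad n_i\neq0.$$
Then $\Pol(\LL)$ is spanned by the powers of $t$ and the elements $t^iwt^j$,
with $w$ reduced and $i,j\in\Z$. Let $P$ be the projection of ${\rm L}^2(\LL)$
onto the closed span of $1$ and the elements $wt^j$. By freeness, the
projections $t^kPt^{-k}$, $k\in\Z$, are pairwise orthogonal with sum $1$, and
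$(1-P)w(1-P)=0$ for every reduced $w$. Thus $w=wP+Pw(1-P)$. The operators
$t^kwPt^{-k}$ have orthogonal initial spaces and the operators
$t^kPw(1-P)t^{-k}$ have orthogonal ranges. Hence
$$\Big\|\frac1n\sum_{k=1}^nt^k(t^iwt^j)t^{-k}\Big\|
=\Big\|\frac1n\sum_{k=1}^nt^kwt^{-k}\Big\|\leq\frac{2\|w\|}{\sqrt n}.$$

\noindent Let $b\in\Pol(\LL)$. By the estimate with $t=t_1$, the averages of
$b$ converge to a Laurent polynomial $b'$ in $t_1$ with constant term
$h_\LL(b)$. By the estimate with $t=t_2$, the averages of $b'$ converge to
$h_\LL(b)1$. This proves the first assertion for $b\in\Pol(\LL)$, and the
general case follows by density. The two consequences are immediate, since
$h_\LL$ is faithful.
\end{proof}

\subsection{Quantum automorphism groups}

Let $B$ be a finite-dimensional C*-algebra with a faithful state $\psi$. We
view $B$ as a Hilbert space for the GNS inner product, and write
$m:B\ot B\to B$ for the multiplication. The state $\psi$ is a
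\emph{$\delta$-form} if $mm^*=\delta^2\id$. The uniform state on $\C^n$ is a
$\delta$-form with $\delta^2=n$, and a faithful state $\Tr(Q\,\cdot\,)$ on
$M_n(\C)$ is a $\delta$-form with $\delta^2=\Tr(Q^{-1})$.

\medskip

\noindent A \emph{quantum isomorphism} from $(B,\psi)$ to $(B',\psi')$ over a
unital $*$-algebra $\Acal$ is a unitary $x\in\Hom(B,B')\ot\Acal$ such that
$$B\to B'\ot\Acal,\qquad b\mapsto x(b\ot1),$$
is a unital algebra homomorphism. Here $\Hom(B,B')$ is the space of linear
maps. The universal $*$-algebra generated by the coefficients of a quantum
isomorphism $u$ from $(B,\psi)$ to itself is the CQG algebra
$\Pol(\Aut^+(B,\psi))$, with fundamental corepresentation $u$
\cite{Wa98,Ba99,Ba02}.

\begin{theorem}[{\cite[Theorem~4.7]{DRVV10}}]\label{ThmLink}
Let $B$ and $B'$ have dimension at least $4$, and let $\psi$ and $\psi'$ be
$\delta$-forms on $B$ and $B'$ with the same $\delta$. Then there is a quantum
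isomorphism from $(B,\psi)$ to $(B',\psi')$ over a non-zero unital C*-algebra.
\end{theorem}

\section{Smash products over a group dual}\label{SectionSmash}

\noindent In this section and the next one, $\GG$ is a compact quantum group,
$\Lambda$ is a maximally almost periodic group and
$r:\Pol(\GG)\to\C[\Lambda]$ is a surjective morphism of Hopf $*$-algebras. We
fix a compact group $H$ and a homomorphism $s:\Lambda\to H$ such that
\begin{equation}\label{EqNoncentral}
s(g)\text{ is not central in }H\text{ for every }g\neq e.
\end{equation}
Such a pair exists: embed $\Lambda$ in a compact group $H_0$, and view $H_0$
as the first factor in $H=(H_0\times H_0)\rtimes\Z_2$, where $\Z_2$ acts by the
flip. If $\Lambda=\Z^d$, one can take $H=O(2)$ and any injective homomorphism
$s$ into the rotations.

\subsection{The construction}

Write $\Pcal=\Pol(\GG)$ and, for $g,k\in\Lambda$, put
$$\Pcal_{g,k}=\{a\in\Pcal\,:\,(r\ot\id)\Delta(a)=g\ot a\text{ and }
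(\id\ot r)\Delta(a)=a\ot k\}.$$
Every irreducible unitary representation $u$ of $\GG$ has an orthonormal basis
in which $r(u_{ij})=\delta_{ij}g_i$ for some $g_i\in\Lambda$. We always use such
a basis. Then $u_{ij}\in\Pcal_{g_i,g_j}$, so that
$$\Pcal=\bigoplus_{g,k\in\Lambda}\Pcal_{g,k},\qquad
\Pcal_{g,k}\Pcal_{g',k'}\subset\Pcal_{gg',kk'},\qquad
\Pcal_{g,k}^*=\Pcal_{g^{-1},k^{-1}}.$$
Looking at the coefficients $u_{ij}$, one also sees that $h_\GG$ vanishes on
$\Pcal_{g,k}$ for $(g,k)\neq(e,e)$, and that
\begin{equation}\label{EqDegreeZero}
r(a)=\varepsilon(a)1\quad\text{for all }a\in\Pcal_{e,e}.
\end{equation}

\medskip

\noindent Let $\Lcal=\Pol(\LL)=\Pol(H)*\C[\F_2]$, as in Lemma~\ref{LemPowers}.
Its Haar state is a trace, being a free product of traces. Let
$\theta_{g,k}$ be the $*$-automorphism of $\Lcal$ which is the identity on
$\F_2$ and satisfies
$$\theta_{g,k}(f)(x)=f\bigl(s(g)^{-1}x\,s(k)\bigr),\qquad
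f\in\Pol(H),\ x\in H.$$
This defines an action of $\Lambda\times\Lambda$. It preserves $h_\LL$, hence
extends to $C_r(\LL)$. Checking on $\Pol(H)$ and on $\F_2$, one finds
\begin{equation}\label{EqTheta}
\Delta\circ\theta_{g,k}=(\theta_{g,l}\ot\theta_{l,k})\circ\Delta
\quad\text{and}\quad\varepsilon\circ\theta_{g,g}=\varepsilon
\qquad\text{for all }g,k,l\in\Lambda.
\end{equation}

\begin{lemma}\label{LemOuter}
For $(g,k)\neq(e,e)$, the automorphism $\theta_{g,k}$ of $C_r(\LL)$ is outer.
\end{lemma}

\begin{proof}
A unitary implementing $\theta_{g,k}$ commutes with $\F_2$, so it is a scalar
by Lemma~\ref{LemPowers}. Then $s(g)^{-1}xs(k)=x$ for all $x\in H$. Hence
$s(g)=s(k)$ is central, and $g=k=e$ by \eqref{EqNoncentral}.
\end{proof}

\noindent Let $N=C_r(\LL)\rtimes_{r,\theta}(\Lambda\times\Lambda)$, with
canonical unitaries $\lambda_{g,k}$. We identify $\Lcal$ and $\Pcal$ with
$*$-subalgebras of $N\ot C_r(\GG)$ through
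$$b\mapsto b\ot1\quad(b\in\Lcal),\qquad
a\mapsto\lambda_{g,k}\ot a\quad(a\in\Pcal_{g,k}).$$

\begin{definition}
The \emph{smash product} $\Wcal$ is the $*$-subalgebra of $N\ot C_r(\GG)$
generated by these copies of $\Lcal$ and $\Pcal$.
\end{definition}

\noindent In $\Wcal$ one has
\begin{equation}\label{EqSmash}
ab=\theta_{g,k}(b)\,a,\qquad a\in\Pcal_{g,k},\ b\in\Lcal.
\end{equation}
Hence the multiplication map $\Lcal\ot\Pcal\to\Wcal$ is surjective. It is
injective by the uniqueness of Fourier coefficients in $N$. It follows that
$\Wcal$ is the universal unital $*$-algebra generated by $\Lcal$ and $\Pcal$
subject to \eqref{EqSmash}.

\begin{proposition}\label{PropSmash}
There is a compact quantum group $\WW$ with $\Pol(\WW)=\Wcal$ for which
$\Lcal$ and $\Pcal$ are Hopf $*$-subalgebras. If $\GG$ is a compact matrix
quantum group and $H$ is a Lie group, then $\WW$ is a compact matrix quantum
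group.
\end{proposition}

\begin{proof}
We check that the coproducts and the counits respect \eqref{EqSmash}. It
suffices to take $a=u_{ij}$. By \eqref{EqSmash} and \eqref{EqTheta}, one has in
$\Wcal\ot\Wcal$
$$\Delta(u_{ij})\Delta(b)
=\sum_l(\theta_{g_i,g_l}\ot\theta_{g_l,g_j})(\Delta(b))\,(u_{il}\ot u_{lj})
=\Delta(\theta_{g_i,g_j}(b))\Delta(u_{ij}).$$
Since $\varepsilon(u_{ij})=\delta_{ij}$, one also has
$\varepsilon(u_{ij})\varepsilon(b)
=\varepsilon(\theta_{g_i,g_j}(b))\varepsilon(u_{ij})$. Thus $\Wcal$ is a
$*$-bialgebra. Define a linear map $S$ by $S(ba)=S(a)S(b)$ for $b\in\Lcal$ and
$a\in\Pcal$. In Sweedler notation,
$$S(a_{(1)})S(b_{(1)})b_{(2)}a_{(2)}=\varepsilon(ba)1
=b_{(1)}a_{(1)}S(a_{(2)})S(b_{(2)}),$$
so $S$ is an antipode. As $\Wcal$ is generated by two CQG subalgebras, it is a
CQG algebra. Under the last assumptions both subalgebras are finitely
generated.
\end{proof}

\subsection{The Haar state}

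Let $\varphi$ be the composition of $h_\LL$ with the canonical conditional
expectation $N\to C_r(\LL)$. Since $h_\LL$ is a faithful $\theta$-invariant
trace, $\varphi$ is a faithful trace on $N$. For every state $\omega$ on
$C_r(\GG)$ one has
\begin{equation}\label{EqProductState}
(\varphi\ot\omega)(ba)=\delta_{g,e}\delta_{k,e}\,h_\LL(b)\,\omega(a),\qquad
b\in\Lcal,\ a\in\Pcal_{g,k}.
\end{equation}

\begin{proposition}\label{PropHaar}
The Haar state of $\WW$ is given by $h_\WW(ba)=h_\LL(b)h_\GG(a)$, and
$C_r(\WW)$ is the closure of $\Wcal$ in $N\ot C_r(\GG)$.
\end{proposition}

\begin{proof}
As a coalgebra, $\Wcal$ is the tensor product $\Lcal\ot\Pcal$. Hence
$h_\LL\ot h_\GG$ is a unital invariant functional, and so it is the Haar state.
Since $h_\GG$ vanishes on $\Pcal_{g,k}$ for $(g,k)\neq(e,e)$,
formula~\eqref{EqProductState} shows that $h_\WW$ is the restriction of the
faithful state $\varphi\ot h_\GG$. Lemma~\ref{LemReduced} applies.
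\end{proof}

\section{The reduced C*-algebra of the smash product}

\subsection{Traces}

Call a trace on $C_r(\GG)$ \emph{homogeneous} if it vanishes on $\Pcal_{g,k}$
for all $(g,k)\neq(e,e)$.

\begin{theorem}\label{ThmTraces}
Restriction is a bijection from the traces of $C_r(\WW)$ onto the homogeneous
traces of $C_r(\GG)$. These sets are non-empty if and only if $C_r(\GG)$ has a
trace.
\end{theorem}

\begin{proof}
Let $\tau$ be a trace on $C_r(\WW)$, let $a\in\Pcal$ and $b\in\Lcal$. By
\eqref{EqSmash}, every $t\in\F_2$ commutes with $a$. Hence
$\tau(ba)=\tau(tbt^{-1}a)$. As $C_r(\LL)\subset C_r(\WW)$,
Lemma~\ref{LemPowers} gives
\begin{equation}\label{EqSplit}
\tau(ba)=h_\LL(b)\tau(a).
\end{equation}
Thus $\tau$ is determined by its restriction to $C_r(\GG)$.

\medskip

\noindent Suppose now that $a\in\Pcal_{g,k}$ and $\tau(a)\neq0$. For
$b,b'\in\Lcal$, it follows from \eqref{EqSmash} and \eqref{EqSplit} that
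$$h_\LL(b'\theta_{g,k}(b))\,\tau(a)=\tau(b'ab)=\tau(bb'a)
=h_\LL(b'b)\,\tau(a).$$
Since $h_\LL$ is faithful, $\theta_{g,k}=\id$. Hence $(g,k)=(e,e)$ by
Lemma~\ref{LemOuter}, and the restriction of $\tau$ is homogeneous.

\medskip

\noindent Conversely, let $\omega$ be any trace on $C_r(\GG)$. Then
$\varphi\ot\omega$ is a trace on $N\ot C_r(\GG)$, and by
Proposition~\ref{PropHaar} it restricts to a trace on $C_r(\WW)$. If $\omega$
is homogeneous, this trace extends $\omega$, by \eqref{EqProductState}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmA}, parts (1) and (2)]
If $\widehat\GG\subset\widehat\WW$, a trace on $C_r(\WW)$ restricts to a trace
on $C_r(\GG)$. Conversely, assume that $C_r(\GG)$ has a trace and that
$\GG_\Kac=\widehat\Lambda$ with $\Lambda$ maximally almost periodic. Apply the
construction to the quotient map $r:\Pol(\GG)\to\C[\Lambda]$, whose kernel is
$I_\GG$. Every trace on $C_r(\GG)$ vanishes on $\ker r$, so by
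\eqref{EqDegreeZero} it agrees with $\varepsilon$ on $\Pcal_{e,e}$. Hence there
is at most one homogeneous trace. By Theorem~\ref{ThmTraces}, $C_r(\WW)$ has
exactly one trace. This proves (1).

\medskip

\noindent If $\GG=G_q$, then $\Lambda\simeq\Z^d$ and the counit is a trace on
$C_r(\GG)$. With $H=O(2)$, the quantum group $\WW$ is a compact matrix quantum
group by Proposition~\ref{PropSmash}. It is not of Kac type, because $G_q$ is
not. This proves (2) and the first sentence of the theorem.
\end{proof}

\subsection{The case of $SU_q(2)$}

Recall from \cite{Wo87a,Wo87b} that $\Pol(SU_q(2))$ is generated by the
coefficients of the unitary corepresentation
$$u=\begin{pmatrix}\alpha&-q\gamma^*\\ \gamma&\alpha^*\end{pmatrix}.$$
It is spanned by the monomials $\alpha^m\gamma^j\gamma^{*l}$ and
$\alpha^{*m}\gamma^j\gamma^{*l}$, with $m,j,l\geq0$. The element
$c=\gamma^*\gamma=\gamma\gamma^*$ satisfies
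\begin{equation}\label{EqSUq2}
\alpha^*\alpha=1-c,\qquad\alpha\alpha^*=1-q^2c.
\end{equation}
Its spectrum is $\{q^{2n}\,:\,n\geq0\}\cup\{0\}$, and its distribution with
respect to the Haar state gives mass $(1-q^2)q^{2n}$ to $q^{2n}$. Here
$\Lambda=\Z$, written additively, with $\alpha\in\Pcal_{1,1}$ and
$\gamma\in\Pcal_{-1,1}$. We take $H=O(2)$. The next proposition is part (3) of
Theorem~\ref{ThmA}.

\begin{proposition}\label{PropIdeal}
For $\GG=SU_q(2)$, the only ideal of $C_r(\WW)$ other than $\{0\}$ and
$C_r(\WW)$ is the ideal generated by $\gamma$.
\end{proposition}

\begin{proof}
By \cite[Theorem~3.1]{Ki81}, the reduced crossed product of a simple C*-algebra
by an outer action of a discrete group is simple. In view of
Lemmas~\ref{LemPowers} and~\ref{LemOuter}, the algebras
$$A_1=C_r(\LL)\rtimes_{\theta_{-1,1}}\Z\quad\text{and}\quad
A_2=C_r(\LL)\rtimes_{\theta_{1,1}}\Z$$
are simple. Since $\Z$ is amenable, they are also the full crossed products.

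\medskip

\noindent Put $A=C_r(\WW)$, let $p\in A$ be the spectral projection of $c$ for
the isolated point $1$, and let $J$ be the ideal generated by $p$. The
projection $p$ commutes with $\gamma$, and it commutes with $\Lcal$ because
$c\in\Pcal_{0,0}$. Moreover $\alpha p=0$ by \eqref{EqSUq2}. Compression by $p$
therefore annihilates every monomial with $m\geq1$. Hence $pAp$ is generated by
$C_r(\LL)p$ and the unitary $\gamma p$ of $pAp$, which implements
$\theta_{-1,1}$. Thus $pAp$ is a non-zero quotient of $A_1$, and so it is
simple. As $p$ is full in $J$, the ideal $J$ is simple.

\medskip

\noindent\textbf{Claim.} \textit{The ideal $J$ contains $c$, and $A/J$ is
non-zero and simple.}

\medskip

\noindent\textit{Proof of the Claim.} Let $t$ be the norm of the image of $c$
in $A/J$. Since $p\in J$, one has $t<1$. In $A/J$, the number $1-t$ is a
non-zero spectral value of $\alpha^*\alpha$, hence of $\alpha\alpha^*$. By
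\eqref{EqSUq2} this gives $t\leq q^2t$, so $t=0$. Thus $\gamma\in J$, and $A/J$
is generated by the images of $C_r(\LL)$ and of $\alpha$. The latter is a
unitary implementing $\theta_{1,1}$, so $A/J$ is a quotient of $A_2$. Finally,
the trace $\tau$ of $A$ satisfies $\tau(c)=0$ by \eqref{EqSUq2}. As $p\leq c$,
one has $J\subset\ker\pi_\tau$, so $A/J\neq0$. \hfill$\qed$

\medskip

\noindent\textit{End of the proof of Proposition~\ref{PropIdeal}.} By the
Claim, $J$ is the ideal generated by $\gamma$. Let $I$ be an ideal of $A$. As
$J$ is simple, either $J\subset I$ or $I\cap J=\{0\}$. In the first case $I=J$
or $I=A$. In the second case, every $x\in I$ satisfies $xc=0$. Hence
$x=x(1-c)^n$ for all $n$, and
$$h_\WW(x^*x)\leq\|x\|^2\,h_\WW\bigl((1-c)^{2n}\bigr).$$
The right-hand side tends to $0$, because the distribution of $c$ has no atom
at $0$. Therefore $x=0$.
\end{proof}

\begin{remark}
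We do not know whether the assumption on the Kac part can be removed from
Theorem~\ref{ThmA}(1).
\end{remark}

\section{Twisted free wreath products and the Kac part}

\subsection{A twisted free wreath product}

Fix $t\in(0,1)$ with $t(1-t)=1/5$. Let $B_+=M_2(\C)$ with the state
$\psi_+=\Tr({\rm diag}(t,1-t)\,\cdot\,)$, and let $B_-=\C^5$ with the uniform
state $\psi_-$. Both states are $\delta$-forms with $\delta^2=5$, whereas
$\dim B_+=4$ and $\dim B_-=5$. Put
$$B=B_+\oplus B_-,\qquad\psi=\tfrac12(\psi_+\oplus\psi_-),\qquad
z=(1,-1)\in B.$$

\begin{definition}
Let $\Dcal$ be the quotient of $\Pol(\Aut^+(B,\psi))$ by the relations
expressing that $u$ commutes with the orthogonal projection of $B$ onto
$\C z$.
\end{definition}

\noindent Since we have only added an intertwiner, $\Dcal$ is a CQG algebra.
The line $\C z$ is a subrepresentation of $u$, so there is a group-like unitary
$\kappa\in\Dcal$ such that
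$$u(z\ot1)=z\ot\kappa.$$
The underlying quantum group is the quantum automorphism group of the inclusion
$\C1+\C z\subset B$, in the sense of \cite{Ba02}. If $B_+$ were a second copy
of $\C^5$, it would be the free wreath product $S_5^+\wr_*\Z_2$, with $\kappa$
the sign character of $\Z_2$.

\begin{proposition}\label{PropInvisible}
One has $\kappa^2=1$ and $\kappa\neq1$. Every tracial linear functional $\tau$
on $\Dcal$ satisfies $\tau(\kappa)=\tau(1)$.
\end{proposition}

\begin{proof}
The map $\beta(b)=u(b\ot1)$ is a unital algebra homomorphism and $z^2=1$.
Hence $\kappa^2=1$, and $p=(1-\kappa)/2$ is a projection. Since $z$ is central
in $B$,
$$(z\ot\kappa)\beta(b)=\beta(zb)=\beta(b)(z\ot\kappa),\qquad b\in B.$$
Write $u$ as a block matrix for the orthogonal decomposition $B=B_+\oplus B_-$:
$$u=\begin{pmatrix}u_{++}&u_{+-}\\ u_{-+}&u_{--}\end{pmatrix}.$$
The preceding identity says that $\kappa a=a\kappa=a$ for the coefficients $a$
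of the diagonal blocks, and $\kappa a=a\kappa=-a$ for those of the off-diagonal
blocks. Multiplying the relations $uu^*=1=u^*u$ by $p$, we get
$$u_{+-}u_{+-}^*=\id_{B_+}\ot p\quad\text{and}\quad
u_{+-}^*u_{+-}=\id_{B_-}\ot p.$$
If $\tau$ is tracial, applying $\Tr\ot\tau$ yields $4\tau(p)=5\tau(p)$. Hence
$\tau(p)=0$.

\medskip

\noindent It remains to prove that $\kappa\neq1$. By Theorem~\ref{ThmLink},
there are quantum isomorphisms $x$ from $B_-$ to $B_+$ and $y$ from $B_+$ to
$B_-$, over non-zero unital C*-algebras. Taking the tensor product of these
algebras, we may assume that $x$ and $y$ are defined over the same algebra
$A\neq0$. Put
$$v=\begin{pmatrix}0&x\\ y&0\end{pmatrix}\in\Hom(B,B)\ot A.$$
The inner products of $B_+$ and $B_-$ are rescaled by the same factor in $B$,
so $v$ is unitary. The map $b\mapsto v(b\ot1)$ is the direct sum of the unital
homomorphisms $B_+\to B_-\ot A$ and $B_-\to B_+\ot A$. Hence $v$ is a quantum
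isomorphism of $(B,\psi)$, and $v(z\ot1)=-z\ot1$. Being unitary, $v$ commutes
with the projection onto $\C z$. We obtain a unital $*$-homomorphism
$\Dcal\to A$ which maps $\kappa$ to $-1$.
\end{proof}

\noindent The symmetric group $S_5$ acts on $(B,\psi)$ by permuting the
coordinates of $B_-$, and it fixes $z$. By the universal property, it acts on
$\Dcal$ by Hopf $*$-automorphisms $\vartheta_\sigma$, where
$$(\id\ot\vartheta_\sigma)(u)=(\sigma^{-1}\ot1)\,u\,(\sigma\ot1),\qquad
\sigma\in S_5.$$
Note that $\vartheta_\sigma(\kappa)=\kappa$.

\begin{lemma}\label{LemCharacters}
The group of $*$-characters of $\Dcal$ is $\T\times S_5$, and the subgroup of
$\vartheta$-invariant ones is $\T$.
\end{lemma}

\begin{proof}
A $*$-character of $\Dcal$ is the same thing as a unitary algebra automorphism
$\phi$ of $B$ which preserves $\C z$. Being unitary and unital, $\phi$ preserves
$\psi$. It also preserves the involution, since
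$\psi(\phi(a)^*\phi(b))=\psi(a^*b)=\psi(\phi(a^*)\phi(b))$ for all $a,b\in B$.
Conversely, every $\psi$-preserving $*$-automorphism of $B$ is unitary. It
fixes $z$, because $B_+$ is the only non-commutative simple summand of $B$. As
$t\neq1/2$, the group of these automorphisms is
$$\Aut(B_+,\psi_+)\times\Aut(B_-,\psi_-)=\T\times S_5.$$
A character is $\vartheta$-invariant exactly when the corresponding
automorphism commutes with $S_5$, and $S_5$ has trivial center.
\end{proof}

\subsection{Quantum groups with a classical Kac part}

Let $\HH$ be a compact quantum group. Fix a finitely generated non-amenable
perfect group $\Gamma$, for instance $\Gamma=A_5*A_5$, and put
$$\Ccal=\Dcal\ot\Pol(\HH)\ot\C[\Gamma].$$
The group $S_5$ acts on $\Ccal$ through the first factor. Let
$\Psi=S_5\times\Z_2$ act on $\Ccal\ot\Ccal$, with $S_5$ acting diagonally and
$\Z_2$ acting by the flip, and put
$$\Ecal=(\Ccal\ot\Ccal)\rtimes\Psi.$$
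The group-like unitaries $\kappa_1=\kappa\ot1$ and $\kappa_2=1\ot\kappa$
commute, have order two, and are permuted by $\Psi$. Together with $\Psi$, they
generate a finite group $\Phi$ of group-like unitaries of $\Ecal$. Embed $\Phi$
in a finite simple group $\Sigma$, for instance in an alternating group. By
Section~\ref{SectionProducts}, there is a compact quantum group $\GG$ such that
$$\Pol(\GG)=\Ecal\underset{\C[\Phi]}{*}\C[\Sigma],$$
and $\Ecal$ and $\C[\Sigma]$ are Hopf $*$-subalgebras of $\Pol(\GG)$.

\begin{proposition}\label{PropCollapse}
Let $\pi$ be the GNS representation of a trace on $C(\GG)$. Then $\pi$ is
trivial on $\Sigma$, one has $\pi(a\ot1)=\pi(1\ot a)$ for all $a\in\Ccal$, and
the range of $\pi$ is commutative.
\end{proposition}

\begin{proof}
By Proposition~\ref{PropInvisible}, the trace vanishes on the projection
$(1-\kappa_1)/2$. Hence $\pi(\kappa_1)=1$. By the same proposition, $\kappa_1$
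is a non-trivial element of $\Sigma$. As $\Sigma$ is simple, $\pi$ is trivial on
$\Sigma$, and in particular on $\Psi$. The generator of $\Z_2\subset\Psi$
conjugates $a\ot1$ to $1\ot a$, so $\pi(a\ot1)=\pi(1\ot a)$. It follows that
$$\pi(\Pol(\GG))=\pi(\Ccal\ot1)=\pi(1\ot\Ccal).$$
The last two algebras commute with each other, so this algebra is commutative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmB}]
The inclusion $\Ccal\ot1\subset\Pol(\GG)$ gives
$\widehat\HH\subset\widehat\GG$. If $\Pol(\HH)$ is finitely generated, so is
$\Pol(\GG)$. By Proposition~\ref{PropCollapse}, one has $\GG_\Kac=\GG_\cl$.

\medskip

\noindent Let us compute $\GG_\cl$. Restriction to the Hopf $*$-subalgebra
$\Ccal\ot1$ is a continuous homomorphism from $\GG_\cl$ to the group of
$*$-characters of $\Ccal$. A character is a trace, so
Proposition~\ref{PropCollapse} shows that this homomorphism is injective and
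that its values are $S_5$-invariant. Conversely, let $\chi$ be an
$S_5$-invariant $*$-character of $\Ccal$. Then $\chi\ot\chi$ is
$\Psi$-invariant, so it extends to a $*$-character of $\Ecal$ which is trivial
on $\Psi$. Since $\chi(\kappa)=1$ by Proposition~\ref{PropInvisible}, this
extension is trivial on $\Phi$. It therefore extends to $\Pol(\GG)$ by the
trivial character of $\Sigma$. Thus $\GG_\cl$ is the group of $S_5$-invariant
$*$-characters of $\Ccal$. As $\Gamma$ is perfect, Lemma~\ref{LemCharacters}
gives
$$\GG_\Kac=\GG_\cl\simeq\T\times\HH_\cl.$$

\noindent Finally, suppose that $C_r(\GG)$ has a trace. By
Proposition~\ref{PropCollapse}, $C_r(\GG)$ has a non-zero commutative quotient,
hence a character. Its restriction to $C_r^*(\Gamma)\subset C_r(\GG)$
contradicts the non-amenability of $\Gamma$. So $C_r(\GG)$ has no trace, and in
particular $\GG$ is not coamenable. The last assertion of the theorem is the
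case where $\HH$ is trivial.
\end{proof}

\begin{corollary}
Every discrete group is a quantum subgroup of the dual of a compact quantum
group whose Kac part is $\T$.
\end{corollary}

\begin{proof}
Every group embeds in a perfect group $\Lambda$. Apply Theorem~\ref{ThmB} to
$\HH=\widehat\Lambda$, for which $\HH_\cl$ is trivial.
\end{proof}

\end{document}
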